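\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\eproof}{\hfill\rule{2.2mm}{3.0mm}}
\newcommand{\Proof}{\noindent {\bf Proof.~~}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\vv}{{\mathbf v}}
\newcommand{\vw}{{\mathbf w}}
\renewcommand{\L}{{\mathcal L}}
\newcommand{\GLd}{{\rm GL}(d,\R)}
\newcommand{\GLtwo}{{\rm GL}(2,\R)}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\numberwithin{equation}{section}

\begin{document}
\baselineskip 18pt
\title{Simultaneous Tiling and Wavelet Sets by Stable Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ionascu and Wang determined the matrices $A$ and lattices $\L$ for
which one measurable set tiles $\R^2$ both by the powers of $A$ and by
the translations in $\L$. We give a short, self-contained proof of
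their theorem. The tile is produced by a single monotone iteration,
the Gale--Shapley algorithm for matching orbits of $A$ with cosets of
$\L$, and one inequality shows that almost every orbit is matched. The
argument does not depend on the dimension, so it also proves the
criterion of Bownik and Speegle in $\R^d$. The planar classification
then comes from a $2\times2$ determinant.
\end{abstract}

\maketitle

\section{Introduction}

To tile space by a group of transformations is to choose one point
from almost every orbit. For a single group this is often easy. It is
harder to make one choice that serves two unrelated groups, and the
theory of wavelets asks for such a choice, with one group of
translations and one of dilations.

We begin with the terminology. Lebesgue measure is denoted by $\mu$,
and all lattices have full rank. A countable family of measurable sets
is a {\em tiling} of $\R^d$ if almost every point lies in exactly one
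member. A measurable set $T$ {\em tiles translationally by} a lattice
$\L$ if $\{T+\alpha:~\alpha\in\L\}$ is a tiling, and it {\em tiles
multiplicatively by} $A\in\GLd$ if $\{A^nT:~n\in\Z\}$ is a tiling. If
it does both, we call it a {\em simultaneous tile} for $(A,\L)$.

\vspace{2mm}
\noindent
{\bf Problem.}~~{\em Which pairs $(A,\L)$ have a simultaneous tile?}
\vspace{2mm}

\noindent
Since $A$ and $A^{-1}$ have the same tiles, it is enough to consider
$|\det(A)|\geq1$.

A simultaneous tile for $(A^T,\Z^d)$ is known as a {\em wavelet set
with dilation $A$}, because the Fourier transform of its indicator
function is an orthogonal wavelet with dilation $A$; see Dai and Larson
\cite{DaLa98}. Dai, Larson and Speegle \cite{DLS97} showed that wavelet
sets exist whenever $A$ is expanding, and Larson, Schulz, Speegle and
Taylor \cite{LSST06} showed that they never exist when $|\det(A)|=1$.
Speegle \cite{Spe03} discovered that for matrices with eigenvalues on
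both sides of the unit circle the answer depends on the position of the
eigenvectors relative to the lattice. Ionascu and Wang \cite{IoWa06}
then settled the planar problem with the following two theorems, the
first of which is a special case of the second.

\begin{theo}[\cite{IoWa06}] \label{theo-1.1}
Suppose that $A\in\GLtwo$ has eigenvalues $\lambda_1,\lambda_2$, where
$|\lambda_1|\geq|\lambda_2|$ and $|\lambda_1\lambda_2|\geq1$. A wavelet
set with dilation $A$ exists exactly when $|\lambda_1\lambda_2|>1$ and
either $|\lambda_2|\geq1$ or the eigenvectors of $A^T$ for $\lambda_2$
have irrational slope.
\end{theo}

\begin{theo}[\cite{IoWa06}] \label{theo-1.2}
Suppose that $A\in\GLtwo$ has eigenvalues $\lambda_1,\lambda_2$, where
$|\lambda_1|\geq|\lambda_2|$ and $|\lambda_1\lambda_2|\geq1$. Let
$P\in\GLtwo$ and $\L=P\Z^2$.
\begin{itemize}
\item[\rm (a)] When $|\lambda_1\lambda_2|=1$, the pair $(A,\L)$ has no
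simultaneous tile.
\item[\rm (b)] When $|\lambda_1|>1$ and $|\lambda_2|\geq1$, it has a
simultaneous tile.
\item[\rm (c)] When $|\lambda_1\lambda_2|>1$ and $|\lambda_2|<1$, it has
a simultaneous tile if and only if $v_1/v_2\in\R\setminus\Q$, where
$\vv=[v_1,v_2]^T$ is an eigenvector of $P^{-1}AP$ for $\lambda_2$.
\end{itemize}
\end{theo}

Horizontal and vertical directions count as rational here. Bownik and
Speegle \cite{BoSp26} later solved the problem in all dimensions, in
terms of the counting numbers
$$
   N_n=\#\bigl\{\alpha\in\L:~|A^n\alpha|<1\bigr\}.
$$

\begin{theo}[\cite{BoSp26}] \label{theo-1.3}
Let $\L$ be a lattice in $\R^d$ and let $A\in\GLd$ with $|\det(A)|>1$.
Then $(A,\L)$ has a simultaneous tile if and only if
$\sum_{n\geq1}1/N_n=\infty$.
\end{theo}

In this paper we prove all three theorems from first principles. The
statements are not new; the contribution is the proof, which uses only
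linear algebra and the basic properties of the Lebesgue integral.

The earlier existence proofs have two stages. First one obtains a set
that tiles by $A$ and has disjoint $\L$-translates, as a limit of
approximate solutions in the symmetric difference metric, with estimates
ensuring that no orbits are lost in the limit. In \cite{BoSp26} this
takes two nested limiting constructions. Then the Schr\"oder--Bernstein
construction converts that set into a simultaneous tile. The proof in
\cite{IoWa06} also needs continued fractions, and separate arguments for
rational and irrational eigenvectors when $|\lambda_2|=1$.

We replace all this by one rule. Start from a multiplicative tile of
finite measure that meets every coset of $\L$. Whenever two points are
congruent modulo $\L$, keep the one that has been multiplied by $A^{-1}$
more often, and multiply the other by $A^{-1}$. A coset that is occupied
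stays occupied, so the outcome tiles translationally without any
correction. The rule is monotone, so the only limit to be taken is an
increasing union. What remains is to see that almost no point is moved
forever, and this is inequality (\ref{2.4}) below.

Several ingredients come from earlier work. The rule is the deferred
acceptance algorithm of Gale and Shapley \cite{GaSh62}, written as a
monotone fixed point iteration in the manner of Fleiner \cite{Fle03}.
The idea of letting more contracted pieces displace less contracted
ones, at a loss controlled by $|\det(A)|$, is already in
\cite[Theorem 2.5]{IoWa06}, which builds on \cite{Spe03}. The
sufficiency proof in \cite{BoSp26} uses that idea too and is the closest
precedent for ours. A matching point of view, yielding possibly
nonmeasurable tiles, appears in \cite{BRS26}. Our necessity argument
rests on the same bound as that of \cite{BoSp26}, but we get the bound
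by packing translates into a ball, where they slice ellipsoids along
lattice subspaces. Proposition \ref{prop-2.1} and Lemma \ref{lem-2.2}
are versions of results in \cite{LSST06}. Finally, Proposition
\ref{prop-3.1} adapts the classical reason why divergent orbits of
planar lattices are degenerate, which goes back to Khintchine; see Dani
\cite{Dan85}.

\section{Some General Results}

In this section $\L$ is a lattice in $\R^d$, $A\in\GLd$ and
$\beta=|\det(A)|$. We write $B(x,r)$ for an open Euclidean ball, and a
{\em coset} is a set of the form $x+\L$. Recall that a set which tiles
translationally by $\L$ has finite measure, equal to the covolume of
$\L$.

\begin{prop} \label{prop-2.1}
If $\beta=1$, then no set of finite measure tiles multiplicatively by
$A$.
\end{prop}
\Proof If $T$ tiles by $A$, then so does $2T$. As $A$ preserves measure,
$$
  2^d\mu(T)=\mu(2T)=\sum_{n\in\Z}\mu\bigl(2T\cap A^nT\bigr)
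   =\sum_{n\in\Z}\mu\bigl(A^{-n}(2T)\cap T\bigr)=\mu(T).
$$
A tile is not null, so $\mu(T)=\infty$.
\eproof

\vspace{1ex}
For the rest of the section we assume $\beta>1$. The first lemma
provides the starting set for the iteration.

\begin{lem} \label{lem-2.2}
There is a Borel set $\Omega$ of finite measure that meets every coset,
and whose dilates $A^n\Omega$, $n\in\Z$, are pairwise disjoint and cover
almost all of $\R^d$.
\end{lem}
\Proof Since $\beta>1$, there is a nonzero $\vw\in\C^d$ with
$A^T\vw=\lambda\vw$ and $|\lambda|>1$. The function $\rho(x)=|\vw^Tx|$
on $\R^d$ satisfies $\rho(Ax)=|\lambda|\rho(x)$ and vanishes only on a
proper subspace. Hence the dilates $A^nS$ of
$S=\{x:~1\leq\rho(x)<|\lambda|\}$ partition the set $\{\rho>0\}$, whose
complement is null. The set $S$ has interior points, and shrinking $\vw$
magnifies it. So we may assume that $S$ contains a half-open
parallelepiped $F$ whose $\L$-translates partition $\R^d$. List the
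points of $\L$ as $\alpha_0=0,\alpha_1,\alpha_2,\dots$ and put
$$
   \Omega=\bigcup_{k\geq0}A^{-k}\bigl(S\cap(F+\alpha_k)\bigr).
$$
We have cut $S$ into pieces and moved each by a power of $A$, so the
dilates of $\Omega$ also partition $\{\rho>0\}$. Moreover
$F\subseteq\Omega$ and
$\mu(\Omega)\leq\mu(F)\sum_{k\geq0}\beta^{-k}<\infty$.
\eproof

\vspace{1ex}
Fix such an $\Omega$. The next lemma is the whole construction.

\begin{lem} \label{lem-2.3}
There are Borel sets $T_i\subseteq A^{-i}\Omega$, $i\geq0$, with the
following properties.
\begin{itemize}
\item[\rm (a)] $T=\bigcup_{i\geq0}T_i$ tiles translationally by $\L$.
\item[\rm (b)] The subsets $A^iT_i$ of $\Omega$ are pairwise disjoint.
\item[\rm (c)] The remainder $R=\Omega\setminus\bigcup_{i\geq0}A^iT_i$
satisfies $A^{-j}R\subseteq\bigcup_{i\geq j}(T_i+\L)$ up to a null set,
for every $j\geq0$.
\end{itemize}
\end{lem}
\Proof Let $W=\bigcup_{j\geq0}A^{-j}\Omega$, a set of finite measure,
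and say that the points of $A^{-j}\Omega$ have {\em depth} $j$. Define a
strict total order $\prec$ on $W$ by increasing depth, breaking ties
lexicographically. For $Y\subseteq W$ let
$$
  D(Y)=\bigl\{x\in Y:~x\prec y\mbox{ for some }y\in Y\cap(x+\L)\bigr\}.
$$
The operation $D$ preserves inclusions. It also preserves Borel sets,
because $\prec$ is a Borel relation and $\L$ is countable. Therefore
$$
   X_0=\Omega,\qquad X_{k+1}=\Omega\cup A^{-1}D(X_k)
$$
defines an increasing sequence of Borel subsets of $W$. Put
$$
   X=\bigcup_{k\geq0}X_k,\qquad T=X\setminus D(X),\qquad
   T_i=T\cap A^{-i}\Omega.
$$
Any two points of $X$ lie in a common $X_k$, so $D(X)=\bigcup_kD(X_k)$.
Hence
\begin{equation} \label{2.1}
   X=\Omega\cup A^{-1}(X\setminus T).
\end{equation}

(a) Every coset meets $X$, since $\Omega\subseteq X$. For almost every
$x$ the set $X\cap(x+\L)$ is finite, since the integral of its
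cardinality over a fundamental domain of $\L$ is $\mu(X)<\infty$. In
that case $T$ has exactly one point in $x+\L$, namely the greatest
element of $X\cap(x+\L)$.

(b) Let $x\in\Omega$ and $j\geq0$. Since $A^{-j-1}x\notin\Omega$,
equation (\ref{2.1}) says that $A^{-j-1}x\in X$ if and only if
$A^{-j}x\in X\setminus T$. Thus the sequence $x,A^{-1}x,A^{-2}x,\dots$
starts in $X$, stays there until it visits $T$, and lies outside $X$
ever after. It therefore visits $T$ at most once, which means that $x$
belongs to at most one $A^iT_i$.

(c) If $x\in R$, the sequence never visits $T$, so it never leaves $X$.
Hence $A^{-j}R$ consists of points of $X$ of depth $j$. By the proof of
(a), almost every such point is congruent modulo $\L$ to a point of $T$
of depth at least $j$.
\eproof

\vspace{1ex}
In the language of \cite{GaSh62}, the orbit of $x\in\Omega$ proposes in
turn to the cosets of $x,A^{-1}x,\dots$, the set $X$ records the
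proposals, and $D(X)$ records the rejections. For example, with $A=2$,
$\L=\Z$ and $\Omega=\{1\leq|x|<2\}$, the result is the Shannon set
$T=\{\frac12\leq|x|<1\}$, up to a null set.

\begin{theo} \label{theo-2.4}
If $\sum_{n\geq1}1/N_n=\infty$, then the set $T$ of Lemma \ref{lem-2.3}
is a simultaneous tile for $(A,\L)$.
\end{theo}
\Proof It suffices to show that $R$ is null. For then the sets $A^iT_i$
partition $\Omega$ up to a null set, so $T$ tiles multiplicatively
because $\Omega$ does.

Let $U$ be the intersection of $R$ with any open ball of radius $1/2$,
and let $j\geq1$. Two congruent points of $A^{-j}U$ differ by some
$\alpha\in\L$ with $|A^j\alpha|<1$, so a coset contains at most $N_j$
points of $A^{-j}U$. Consequently, for every measurable $E$,
\begin{equation} \label{2.2}
   \mu\bigl(A^{-j}U\cap(E+\L)\bigr)
   \leq\int_E\sum_{\alpha\in\L}\chi_{A^{-j}U}(y+\alpha)\,dy
   \leq N_j\,\mu(E).
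\end{equation}
With $E=\bigcup_{i\geq j}T_i$, Lemma \ref{lem-2.3}(c) turns this into
\begin{equation} \label{2.3}
   \beta^{-j}\mu(U)\leq N_j\sum_{i\geq j}\mu(T_i).
\end{equation}
Multiply by $\beta^j/N_j$, sum over $j$, and use Lemma \ref{lem-2.3}(b):
\begin{equation} \label{2.4}
   \sum_{j\geq1}\frac{\mu(U)}{N_j}
   \leq\sum_{i\geq1}\mu(T_i)\sum_{j=1}^{i}\beta^j
   \leq\frac{\beta}{\beta-1}\sum_{i\geq1}\mu(A^iT_i)
   \leq\frac{\beta}{\beta-1}\,\mu(\Omega)<\infty.
\end{equation}
Hence $\mu(U)=0$. The ball was arbitrary, so $\mu(R)=0$.
\eproof

\begin{theo} \label{theo-2.5}
If $\sum_{n\geq1}1/N_n<\infty$, then $(A,\L)$ has no simultaneous tile.
\end{theo}
\Proof Suppose that $T$ is one, and let
$f_n(x)=\mu(A^nT\cap B(x,1))$. Since $T$ tiles multiplicatively,
\begin{equation} \label{2.5}
   \sum_{n\in\Z}f_n(x)=\mu(B(0,1))\qquad\mbox{for all }x\in\R^d.
\end{equation}
Since $\mu(T)<\infty$, each $f_n(x)$ tends to $0$ as $|x|\to\infty$. For
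$n\leq0$ we have $f_n(x)\leq\beta^n\mu(T)$. For $n\geq1$, translate
$A^nT\cap B(x,1)$ by each of the $N_n$ vectors $A^n\alpha$,
$\alpha\in\L$, of length less than $1$. The translates lie in $B(x,2)$,
and they are disjoint in measure because the sets $A^n(T+\alpha)$ are.
So $f_n(x)\leq\mu(B(0,2))/N_n$. These bounds are summable and
independent of $x$. By dominated convergence, the left side of
(\ref{2.5}) tends to $0$ as $|x|\to\infty$, a contradiction.
\eproof

\section{Proof of Main Theorems}

It remains to decide when the series converges in the plane.

\begin{prop} \label{prop-3.1}
Let $\L$ be a lattice in $\R^2$ and let $A\in\GLtwo$ with $|\det(A)|>1$.
Then $\sum_{n\geq1}1/N_n<\infty$ if and only if $A\alpha=\lambda\alpha$
for some nonzero $\alpha\in\L$ and some $\lambda$ with $|\lambda|<1$.
\end{prop}
\Proof Given such an $\alpha$, the multiples $k\alpha$ with
$0\leq k<1/|A^n\alpha|$ are all counted by $N_n$. Hence
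$1/N_n\leq|A^n\alpha|=|\lambda|^n|\alpha|$, and the series converges.

Conversely, suppose that the series converges, so that $N_n\to\infty$.
Choose $\alpha_n\in\L\setminus\{0\}$ minimizing $|A^n\alpha_n|$, and let
$\delta_n$ be the minimum. The open discs of radius $\delta_n/2$ around
the points of $A^n\L$ are disjoint, and comparing areas gives
$N_n\leq(1+2/\delta_n)^2$. Thus $\delta_n\to0$, and
$$
   \bigl|\det[\alpha_n,\alpha_{n+1}]\bigr|
   \leq\bigl|\det[A^{n+1}\alpha_n,A^{n+1}\alpha_{n+1}]\bigr|
   \leq\|A\|\,\delta_n\delta_{n+1}\longrightarrow0.
$$
The left side is an integer multiple of the covolume of $\L$, so it
vanishes for large $n$. By minimality each $\alpha_n$ generates
$\L\cap\R\alpha_n$, and it follows that $\alpha_{n+1}=\pm\alpha_n$ for
large $n$. We obtain a fixed nonzero $\alpha\in\L$ with $A^n\alpha\to0$.
The subspace $\{x:~A^nx\to0\}$ is invariant under $A$, and it is not all
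of $\R^2$ because $|\det(A)|>1$. So it is the line $\R\alpha$, and
$A\alpha=\lambda\alpha$ with $|\lambda|<1$.
\eproof

\vspace{1ex}
\noindent
{\bf Proof of Theorem \ref{theo-1.3}.}~~Combine Theorems \ref{theo-2.4}
and \ref{theo-2.5}.
\eproof

\vspace{1ex}
\noindent
{\bf Proof of Theorem \ref{theo-1.2}.}~~Part (a) follows from
Proposition \ref{prop-2.1}. In the other two parts $|\det(A)|>1$. By
Theorem \ref{theo-1.3} and Proposition \ref{prop-3.1}, a simultaneous
tile then exists unless $\L$ contains an eigenvector of $A$ for an
eigenvalue of modulus less than $1$, in which case none exists.

In (b) there is no such eigenvalue. In (c) we have
$|\lambda_1|>1>|\lambda_2|$, so $\lambda_2$ is the only one, and it is
real and simple. Taking $\vv$ real, its eigenspace is the line
$\R P\vv$. This line contains a nonzero point of $\L=P\Z^2$ if and only
if $\R\vv$ contains a nonzero point of $\Z^2$, that is, if and only if
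$v_2=0$ or $v_1/v_2\in\Q$.
\eproof

\vspace{1ex}
\noindent
{\bf Proof of Theorem \ref{theo-1.1}.}~~Apply Theorem \ref{theo-1.2} to
the matrix $A^T$, with $P=I$.
\eproof

\end{document}
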